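\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{setup}[lem]{Setup}
\theoremstyle{definition}
\newtheorem{deft}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Hb}{\mathrm{H}_{b}}
\newcommand{\Hcb}{\mathrm{H}_{cb}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\trans}{trans}

\title[Rational chains and maximal cocycles]{Rational chains and the rigidity of maximal measurable cocycles}
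\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maximal measurable $\PU(m,1)$-cocycles of lattices in $\PU(n,1)$, $n\geq2$, are known to come from the standard lattice embedding. We give a short proof of this fact. By sampling a boundary map on a random translate of the rational points of the sphere, we reduce it to an elementary statement about chains, in which no measure theory is left.
\end{abstract}

\maketitle

\section{Introduction}

The K\"ahler class attaches a bounded numerical invariant to every representation of a lattice $\Gamma\leq\PU(n,1)$ into $\PU(m,1)$. For $n\geq2$ the invariant is maximal only if the representation is, up to a compact group, the standard embedding. This is due to Corlette~\cite{Cor} for uniform lattices, and to Koziarz and Maubon~\cite{KM} and Burger and Iozzi~\cite{BI05,BI08} in general. Moraschini and Savini~\cite{MS} defined the corresponding \emph{Cartan invariant} $i(\sigma)\in[-1,1]$ of a measurable cocycle $\sigma$ and extended the rigidity theorem to \emph{maximal} cocycles, those with $i(\sigma)=1$. The purpose of this note is to give a simpler proof of their theorem.

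\subsection{Rigidity of maximal cocycles}

For $m\geq n$, let $H\leq\PU(m,1)$ be the stabilizer of the standard copy of $\mathbb H^n_\C$ in $\mathbb H^m_\C$, and let $\pr\colon H\to\PU(n,1)$ be the restriction. The kernel $Z\cong\mathrm U(m-n)$ of $\pr$ is compact, and $H$ is the almost direct product $M\cdot Z$, where $M$ is the image of $\SU(n,1)$. Thus $M$ is locally isomorphic to $\PU(n,1)$, and for $m=n$ we have $M=\PU(n,1)$ and $Z=1$. Given a closed subgroup $K$ with $M\cap Z\leq K\leq Z$, we say that a cocycle $\sigma'$ is \emph{the standard lattice embedding modulo $K$} if it takes values in $M\cdot K$ and $\pr\sigma'(\gamma,x)=\gamma$ for all $\gamma$ and almost all $x$.

\begin{introthm}[{\cite[Theorem 5]{MS}}]\label{thm:main}
Let $n\geq2$, let $\Gamma\leq\PU(n,1)$ be a lattice, and let $(X,\mu_X)$ be a standard Borel probability $\Gamma$-space. If $\sigma\colon\Gamma\times X\to\PU(m,1)$ is a maximal measurable cocycle, then:
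\begin{enumerate}
\item $m\geq n$, and $\sigma$ is cohomologous to the standard lattice embedding modulo $Z$.
\end{enumerate}
Assume also that $X$ is ergodic, and let $L$ be the identity component of the real points of the algebraic hull of $\sigma$. Then:
\begin{enumerate}\setcounter{enumi}{1}
\item up to conjugation, $L$ is an almost direct product $M\cdot K$ with $K\leq Z$ compact;
\item $\sigma$ is cohomologous to the standard lattice embedding modulo $K$.
\end{enumerate}
\end{introthm}

In~\cite{MS} the factor $M$ is written $\PU(n,1)$, the lattice is torsion-free, and $X$ is ergodic throughout.

The proof in~\cite{MS} reduces to Zariski dense cocycles and then refers to Sarti and Savini~\cite{SS}. There one constructs a boundary map, shows that its slices are essentially Zariski dense, applies Pozzetti's theorem that such chain-preserving measurable maps are rational~\cite{Poz}, and concludes with Zimmer's smoothness argument on a space of rational maps. For targets of rank one, one could use instead the measurable Cartan theorem of Burger and Iozzi~\cite[Theorem 5.1]{BI05}. Its proof adapts Cartan's argument~\cite{Car} to maps defined almost everywhere and proceeds by induction on the dimension, and its non-degeneracy hypothesis has to be checked separately. Savini's approach by natural maps~\cite{Sav} concerns uniform lattices and a different invariant. We use none of these results.

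\subsection{Chains on rational points}

A \emph{chain} in $S_n=\partial_\infty\mathbb H^n_\C$ is the oriented boundary of a complex geodesic. A triple of distinct points is \emph{positive} if it lies on a chain and is positively oriented. Let $D_n\subset S_n$ be the countable set of points defined over $\Q(i)$. A \emph{standard embedding} $S_n\to S_m$ is a map induced by a complex linear isometric map $\C^{n,1}\to\C^{m,1}$.

\begin{introthm}\label{thm:rational}
Let $n\geq2$ and let $\psi\colon D_n\to S_m$ send positive triples to positive triples. Then $m\geq n$ and $\psi$ is the restriction of a standard embedding.
\end{introthm}

No continuity or non-degeneracy is assumed. To apply this theorem, observe that maximality makes a boundary map $\phi$ preserve the positivity of almost every translate of any \emph{fixed} positive triple. Since $D_n$ is countable, for almost every $(g,x)$ the map $\xi\mapsto\phi(g\xi,x)$ preserves \emph{all} positive triples of $D_n$. The geometry can therefore be done pointwise. The argument also works for boundary maps with values in probability measures, which amenability provides for every cocycle. Beyond the facts needed to define $i(\sigma)$ and basic Lie and measure theory, we quote only this amenability and, for (2) and (3), Borel's density theorem.

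Several ideas are borrowed. The passage from maximality to chains through an integral formula is due to Burger and Iozzi~\cite{BI05,BI09}. The formula was established for every triple by Pozzetti~\cite[Lemma 2.11]{Poz}, following~\cite{BBI}, and for cocycles in~\cite{MS}; we give a direct proof. Vertical chains are studied by means of the chains crossing them in~\cite[Sections 3--4]{Poz}, and algebraic relatives of Theorem~\ref{thm:rational} are known for Hermitian unitals~\cite{GSV}. The end of its proof is modelled on Wigner's theorem~\cite{Bar}. The use of a countable dense group to spread an almost everywhere identity recalls the Gromov--Thurston proof of Mostow rigidity, as presented in~\cite{BBI}. We have not seen the reduction to $D_n$, or Lemma~\ref{lem:order}, elsewhere.

\subsection*{Plan of the paper}
Section~\ref{sec:prel} fixes notation. Section~\ref{sec:formula} proves the integral formula. Section~\ref{sec:chains}, which depends only on Section~\ref{subsec:chains}, proves Theorem~\ref{thm:rational}. We deduce Theorem~\ref{thm:main} in Section~\ref{sec:rigidity} and close with some remarks in Section~\ref{sec:remarks}.

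\section{Preliminary definitions and results}\label{sec:prel}

Throughout, $n\geq2$, $G=\PU(n,1)$ and $G'=\PU(m,1)$.

\subsection{Chains and transvections}\label{subsec:chains}

We refer to~\cite{Gol} for complex hyperbolic geometry. Write $\C^{n,1}=\C^{n-1}\times\C\times\C$, with the Hermitian form
\[
\ip{(z,a,b),(z',a',b')}=z\cdot\overline{z'}+\tfrac i2\bigl(a\overline{b'}-b\overline{a'}\bigr).
\]
The sphere $S_n$ is the set of null lines, and $G$ acts $2$-transitively on it. Null vectors will always be non-zero. Two of them are orthogonal only if they are proportional. If $u,v,w$ are null and pairwise non-proportional, then $\ip{u,v,w}=\ip{u,v}\ip{v,w}\ip{w,u}$ has non-positive real part. The \emph{Cartan cocycle} is
\[
c_n([u],[v],[w])=\tfrac2\pi\arg\bigl(-\ip{u,v,w}\bigr)\in[-1,1],
\]
extended by $0$ to triples with a repetition. It is an alternating $G$-invariant Borel cocycle on all of $S_n^3$, and it equals $1$ exactly on positive triples.

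The points of $S_n$ are $\infty=[0:1:0]$ and $(z,t)=[z:t+i|z|^2:1]$, with $z\in\C^{n-1}$ and $t\in\R$. We say that $(z,t)$ lies \emph{over} $z$. The chains through $\infty$ are the vertical lines $\{z\}\times\R$, oriented by increasing $t$. The other chains are the sets
\begin{equation}\label{eq:chain}
\bigl\{\bigl(z,\;t_0+2\im(c\cdot\bar z)\bigr):z\in\Sigma\bigr\},
\end{equation}
oriented counterclockwise, where $t_0\in\R$ and $\Sigma$ is a circle with centre $c$ in a complex affine line of $\C^{n-1}$. In particular, chains over the same circle are vertical translates of each other.

A vector is \emph{rational} if its coordinates lie in $\Q(i)$. The set of points represented by rational null vectors is $D_n=\{\infty\}\cup(\Q(i)^{n-1}\times\Q)$. A circle through three rational points has rational centre.

For a null vector $v$ and $t\in\R$, the \emph{transvection}
\[
\tau_{v,t}(y)=y+it\ip{y,v}v
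\]
is unitary. It does not change when $v$ is multiplied by a scalar of modulus one. If $v=(0,r,0)$, it acts on $S_n$ as the vertical translation by $t|r|^2/2$. Let $v,w$ be non-proportional null vectors. The points $[\tau_{v,t}w]$ sweep out the chain through $[v]$ and $[w]$, except for $[v]$. Hence rational points are dense on every chain that contains two of them. Comparing $w+i\ip{w,v}v$ with $v+it\ip{v,w}w$, we also get
\begin{equation}\label{eq:transv}
[\tau_{v,1}w]=[\tau_{w,t}v]\iff t\,|\ip{v,w}|^2=-1 .
\end{equation}

Let $\Lambda\leq G$ be the countable group generated by the $\tau_{v,t}$ with $v$ and $t$ rational. It preserves $D_n$, and it is transitive on $D_n$ by~\eqref{eq:transv}. It is dense in $G$, because its closure contains all transvections and these generate a non-trivial normal subgroup of the simple group $G$.

\subsection{Measurable cocycles and boundary maps}\label{subsec:cocycles}

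\begin{setup}\label{setup}
Let $\Gamma\leq G$ be a lattice, $\mu$ the $G$-invariant probability measure on $\Gamma\backslash G$, and $(X,\mu_X)$ a standard Borel probability space with a measure-preserving $\Gamma$-action. Let $\sigma\colon\Gamma\times X\to G'$ be a measurable cocycle, that is, $\sigma(\gamma_1\gamma_2,x)=\sigma(\gamma_1,\gamma_2x)\sigma(\gamma_2,x)$ almost everywhere.
\end{setup}

The cocycles \emph{cohomologous} to $\sigma$ are those of the form $f(\gamma x)^{-1}\sigma(\gamma,x)f(x)$, with $f\colon X\to G'$ measurable. For ergodic $X$, we follow~\cite{MS} in calling \emph{algebraic hull} of $\sigma$ the smallest algebraic subgroup $\mathbf L$, up to conjugacy, such that $L=\mathbf L(\R)^\circ$ contains the image of a cocycle cohomologous to $\sigma$.

The action of $\Gamma$ on $S_n\times X$ is amenable~\cite[Section 4.3]{Zim}. By the definition of amenability, if the values of $\sigma$ preserve a non-empty compact set $Y\subseteq S_m$, there is a Borel map $\phi\colon S_n\times X\to\Prob(Y)$ such that
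\begin{equation}\label{eq:equiv}
\phi(\gamma\xi,\gamma x)=\sigma(\gamma,x)\phi(\xi,x)
\end{equation}
for all $\gamma\in\Gamma$ and almost all $(\xi,x)$. We call $\phi$ a \emph{boundary map}. One always exists, since we may take $Y=S_m$. We identify points with Dirac masses and extend $c_m$ to $\Prob(S_m)^3$ by integrating against the product measure. The extension is still an alternating $G'$-invariant Borel cocycle with values in $[-1,1]$.

\subsection{Bounded cohomology and the Cartan invariant}\label{subsec:cartan}

We represent continuous bounded cohomology by invariant bounded Borel cochains that are defined \emph{everywhere}. This is legitimate for the usual reason. Let $\nu$ be a probability measure on $G$ with continuous, compactly supported density. Convolution by $\nu$ on the right in each variable makes a bounded Borel cochain $\alpha$ continuous, and it is homotopic to the identity through the prism operator
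\[
h\alpha(g_0,\dots,g_k)=\sum_{j=0}^k(-1)^j\int\alpha(g_0,\dots,g_j,g_ju_j,\dots,g_ku_k)\,d\nu(u_j)\cdots d\nu(u_k),
\]
which preserves continuity and invariance. Likewise, the prism operator shows that the pullbacks of an invariant bounded Borel cocycle along two equivariant Borel maps are cohomologous.

Fix $o\in S_n$ and $o'\in S_m$. The space $\Hcb^2(G;\R)$ is a line, spanned by the class $[c_n]$ of the cocycle $c_n(g_0o,g_1o,g_2o)$. The bounded K\"ahler class is $\pi[c_n]$; see~\cite{BI05,BI09}. The pullback $\Hb^2(\sigma)\colon\Hcb^2(G';\R)\to\Hb^2(\Gamma;\R)$ sends the class of $\alpha$ to that of
\[
(\gamma_0,\gamma_1,\gamma_2)\mapsto\int_X\alpha\bigl(\sigma(\gamma_0^{-1},x)^{-1},\sigma(\gamma_1^{-1},x)^{-1},\sigma(\gamma_2^{-1},x)^{-1}\bigr)\,d\mu_X(x).
\]
The transfer $\trans\colon\Hb^2(\Gamma;\R)\to\Hcb^2(G;\R)$ first extends a cocycle from $\Gamma$ to $G$ by means of a left $\Gamma$-equivariant Borel map $r\colon G\to\Gamma$, and then averages its translates over $\Gamma\backslash G$.

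\begin{deft}[\cite{MS}]\label{def:cartan}
In Setup~\ref{setup}, the \emph{Cartan invariant} $i(\sigma)$ is defined by $\trans\circ\,\Hb^2(\sigma)[c_m]=i(\sigma)[c_n]$. The cocycle $\sigma$ is \emph{maximal} if $i(\sigma)=1$.
\end{deft}

\section{The multiplicative formula}\label{sec:formula}

\begin{prop}\label{prop:formula}
In Setup~\ref{setup}, let $\phi$ be a boundary map. For all $\xi_0,\xi_1,\xi_2\in S_n$,
\[
\int_{\Gamma\backslash G}\int_Xc_m\bigl(\phi(g\xi_0,x),\phi(g\xi_1,x),\phi(g\xi_2,x)\bigr)\,d\mu_X(x)\,d\mu(g)=i(\sigma)\,c_n(\xi_0,\xi_1,\xi_2).
\]
\end{prop}

\begin{proof}
Extend $\phi$ to $(G\sqcup S_n)\times X$ by $\phi(g,x)=\sigma(r(g)^{-1},x)^{-1}o'$. By the cocycle identity, \eqref{eq:equiv} still holds. For each fixed $\xi\in S_n$, the preimage of a null set under $g\mapsto g\xi$ is null. Hence the left-hand side of the formula makes sense for every triple of points of $G\sqcup S_n$. It defines an alternating, $G$-invariant, bounded Borel cocycle $C$ on all of $(G\sqcup S_n)^3$.

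By Definition~\ref{def:cartan}, the restriction of $C$ to $G^3$ represents $i(\sigma)[c_n]$. The maps $g\mapsto g$ and $g\mapsto go$ from $G$ to $G\sqcup S_n$ are both equivariant, so $C(g_0o,g_1o,g_2o)$ represents the same class. Thus, if we put $A=C-i(\sigma)c_n$ on $S_n^3$, there is a bounded function $\beta\colon G\to\R$ with
\[
A(o,go,gho)=\beta(g)+\beta(h)-\beta(gh)\qquad\text{for all }g,h\in G.
\]
The left-hand side vanishes if $g$ or $h$ lies in the stabilizer $P$ of $o$. So $\beta|_P$ is a bounded homomorphism, hence zero, and $\beta$ is $P$-invariant on both sides. By $2$-transitivity, $\beta$ is constant on the complement of $P$. Therefore $A$ is constant on triples of distinct points. Since $A$ is alternating, $A=0$.
\end{proof}

\begin{rem}\label{rem:invariance}
If $\sigma$ is twisted by $f\colon X\to G'$, then $f(x)^{-1}\phi(\xi,x)$ is a boundary map for the new cocycle, and the integrand does not change. So cohomologous cocycles have the same Cartan invariant.
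\end{rem}

\section{Positive maps on rational points}\label{sec:chains}

Call a map $\psi\colon D_n\to S_m$ \emph{positive} if it sends positive triples to positive triples. Such a map is injective, and it sends the rational points of any chain into a chain. We first show that $\psi$ cannot collapse two vertical chains into one. We then show that it is compatible with transvections, and finally that it is linear.

\subsection{Chains admit no common cyclic order}

In this subsection we work in $S_2$. A strict total order on $\Q(i)\times\Q$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $(z,t)<(z,t')$ whenever $t<t'$;
\item[(b)] every positive triple $(p,q,r)$ satisfies $p<q<r$, $q<r<p$ or $r<p<q$.
\end{enumerate}
The \emph{similarities}
\[
(z,t)\mapsto\bigl(az+b,\;|a|^2t+2\im(b\,\overline{az})+s\bigr),\qquad a,b\in\Q(i),\ a\neq0,\ s\in\Q,
\]
belong to $\PU(2,1)$, so they carry admissible orders to admissible orders.

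\begin{lem}\label{lem:order}
There is no admissible order.
\end{lem}

\begin{proof}
Suppose that there is one.

\emph{Step 1: two vertical lines can be separated.} Subdivide the chain $\{|z|=1,\ t=0\}$ finely by finitely many rational points. Going once around it, we find consecutive points $p,p'$ with $p>p'$. Move them by a similarity so that they lie over $0$ and $1$. The chain now lies over a circle with centre $\frac12+iR$, and $R$ is as large as we please if the subdivision is fine enough. By~\eqref{eq:chain}, we may assume that $p=(0,-R)$ and $p'=(1,R)$.

Thus there are admissible orders with $(0,-R)>(1,R)$ for arbitrarily large $R$. The underlying set is countable, so along a subsequence the comparison of every pair stabilizes. The limit is an admissible order in which every point over $0$ exceeds every point over $1$. We fix this order.

\emph{Step 2: a colouring of the plane.} Colour $z\in\Q(i)$ black if some point over $z$ exceeds all points over $1$, and white otherwise. Then $0$ is black, $1$ is white, and by (a):
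\begin{equation}\label{eq:colour}
\text{if $z$ is black and $w$ is white, then $(z,t)>(w,t')$ for all large $t$ and all $t'$.}
\end{equation}
Draw an \emph{arrow} $z\to z'$ with \emph{witness} $w$ whenever $z\neq z'$ have the same colour, $w$ has the other colour, and $w$ lies strictly to the left of the line oriented from $z$ to $z'$. The \emph{weight} of this arrow is $\Delta=2\im\bigl(c\,\overline{(z'-z)}\bigr)\in\Q$, where $c$ is the circumcentre of $z,z',w$.

By~\eqref{eq:chain}, the points $(z,t)$, $(z',t+\Delta)$ and a suitable $(w,t+\Delta')$ form a positive triple, with $\Delta'\in\Q$ independent of $t$. For large $t$ the third point does not lie between the first two, by~\eqref{eq:colour}. So (b) gives $(z,t)<(z',t+\Delta)$ for all large $t$. Together with (a), this shows that \emph{every cycle of arrows has positive total weight}. Here we used only admissibility and~\eqref{eq:colour}, which persist when we move the order and the colouring by a similarity.

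\emph{Step 3: a cycle of negative weight.} Let $\varepsilon>0$ be small. Consider the star polygon with vertices $\varrho\,e^{2\pi ijl/(2l+1)}$, $j\in\mathbb Z/(2l+1)$. Choose $l$ large and then $\varrho$ large. Then both $0$ and $1$ lie strictly to the left of every edge, at distance less than $\varepsilon$ times its half-length from its midpoint. Perturb the vertices so that they become rational. Their number is odd, so some edge has endpoints of the same colour, and one of $0$ and $1$ has the other colour.

After a similarity we therefore have an arrow $1\to-1$ whose witness $w$ satisfies $|w|<\varepsilon$ and $\im w<0$. The circumcentre is $i(1-|w|^2)/(2|\im w|)$, so the weight is
\[
-2(1-|w|^2)/|\im w|\;<\;-2(1-\varepsilon^2)/\varepsilon .
\]
We can return from $-1$ to $1$ in one of three ways.
\begin{itemize}
\item If $i$ has the colour of $w$, use $-1\to1$ with witness $i$.
\item If some $u\in\{-3-i,\,3-i\}$ has the colour of $\pm1$, use $-1\to u\to1$, with witness $w$ for both arrows.
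\item Otherwise use $-1\to i\to1$, with witnesses $-3-i$ and $3-i$ respectively.
\end{itemize}
In the first and third cases the weights do not depend on $\varepsilon$. In the second case they stay bounded as $\varepsilon\to0$, because $0$ lies strictly to the left of both lines. For small $\varepsilon$ we obtain a cycle of negative weight, contradicting Step~2.
\end{proof}

\subsection{Positive maps respect transvections}

\begin{lem}\label{lem:transv}
Let $\psi\colon D_n\to S_m$ be positive. For every rational null vector $v$ there is a null vector $v'\in\C^{m,1}$ with $[v']=\psi[v]$ and $\psi\circ\tau_{v,t}=\tau_{v',t}\circ\psi$ for all $t\in\Q$.
\end{lem}

\begin{proof}
After composing $\psi$ with elements of $\Lambda$ and $G'$, we may assume that $[v]=\infty$ and $\psi(\infty)=\infty$. Then
\[
\psi(z,t)=(F(z),f_z(t)),
\]
where $F\colon\Q(i)^{n-1}\to\C^{m-1}$ and each $f_z\colon\Q\to\R$ is strictly increasing.

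We claim that $F$ is injective. Suppose that $F(z_0)=F(z_1)$ with $z_0\neq z_1$. Let $z$ be a rational point on the complex line through $z_0$ and $z_1$, but not on the real line through them. Take a chain with rational points over $z_0$, $z_1$ and $z$. Two of these are sent to the vertical chain over $F(z_0)$, hence so is the third, and $F(z)=F(z_0)$. Repeating the argument with $z$ in place of $z_1$, we see that $F$ is constant on all rational points of the complex line. We may assume that $z_0=0$, by a rational Heisenberg translation. The map $(\zeta,t)\mapsto(\zeta z_1,|z_1|^2t)$ then identifies $\Q(i)\times\Q$ with the rational points over this line, and it preserves positive triples. Ordering these points by the height of their image under $\psi$ gives an admissible order. This contradicts Lemma~\ref{lem:order} and proves the claim.

Now fix rational points $z\neq z'$, which exist since $n\geq2$, and fix $s\in\Q$. The chain through $(z,0)$ and $(z',s)$ has a third rational point $(z'',s'')$. For every $t\in\Q$, the points $(z,t)$, $(z',t+s)$, $(z'',t+s'')$ lie on a chain. Their images lie on a chain over the circle through the three distinct points $F(z),F(z'),F(z'')$. This circle does not depend on $t$, so by~\eqref{eq:chain}
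\[
f_{z'}(t+s)-f_z(t)\quad\text{is independent of }t.
\]
Subtracting the case $s=0$, we find that $f_{z'}(t+s)-f_{z'}(t)$ is independent of $t$. So $f_{z'}$ is affine on $\Q$, and the case $s=0$ shows that $f_z$ has the same slope. Hence $f_z(t)=at+b(z)$, with $a>0$ independent of $z$. If $v=(0,r,0)$, take $v'=(0,\sqrt a\,r,0)$.
\end{proof}

\subsection{Positive maps are linear}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
For every rational null vector $v$ choose $v'$ as in Lemma~\ref{lem:transv}. Let $v,w$ be non-proportional and put $t=-|\ip{v,w}|^{-2}\in\Q$. By~\eqref{eq:transv} we have $[\tau_{v,1}w]=[\tau_{w,t}v]$. Applying $\psi$ gives $[\tau_{v',1}w']=[\tau_{w',t}v']$, and \eqref{eq:transv} in the target yields
\begin{equation}\label{eq:modulus}
|\ip{v',w'}|=|\ip{v,w}|.
\end{equation}
For proportional $v,w$ both sides are zero.

Next let $u,v,w$ be pairwise non-proportional and put $y=\tau_{v,1}u$. Then $y'$ is a multiple of $\tau_{v',1}u'$. The factor has modulus one, because by~\eqref{eq:modulus} the products of both vectors with $v'$ have modulus $|\ip{u,v}|\neq0$. Hence $|\ip{\tau_{v',1}u',w'}|=|\ip{\tau_{v,1}u,w}|$. Since
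\[
|\ip{\tau_{v,1}u,w}|^2=|\ip{u,w}|^2+|\ip{u,v}\ip{v,w}|^2-2\im\ip{u,v,w},
\]
the numbers $\ip{u',v',w'}$ and $\ip{u,v,w}$ have the same imaginary part. They also have the same modulus, and their real parts are non-positive. So they are equal.

Keep one rational representative $v$ for each point of $D_n$, and single out one of them, $v_0$. Multiply the vectors $v'$ by scalars of modulus one so that $\ip{v',v_0'}=\ip{v,v_0}$. The identity $\ip{u',v',v_0'}=\ip{u,v,v_0}$ then gives $\ip{u',v'}=\ip{u,v}$ for all representatives $u,v$.

Choose a basis of $\C^{n,1}$ among the representatives, and let $T$ be the linear map that agrees with $v\mapsto v'$ on this basis. It is isometric, so $m\geq n$. For every representative $v$, the vector $v'-Tv$ is orthogonal to the image of $T$, and its square is $\ip{v',v'}-\ip{Tv,Tv}=0$. The orthogonal complement of the image is positive definite, so $v'=Tv$.
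\end{proof}

\section{Rigidity of maximal cocycles}\label{sec:rigidity}

For $m\geq n$, the standard embeddings $S_n\to S_m$ form the homogeneous space $\mathcal E=G'/Z$, by Witt's theorem. Its base point is the inclusion $\iota$. By continuity, an element of $\mathcal E$ is determined by its values on any dense set.

\begin{prop}\label{prop:slices}
In Setup~\ref{setup}, let $\sigma$ be maximal, with boundary map $\phi$. Then $m\geq n$, and there is a measurable map $E\colon X\to\mathcal E$ such that $\phi(\xi,x)$ is the Dirac mass at $E(x)(\xi)$ for almost all $(\xi,x)$. Moreover, for all $\gamma\in\Gamma$ and almost all $x$,
\begin{equation}\label{eq:E}
E(\gamma x)\circ\gamma=\sigma(\gamma,x)\circ E(x).
\end{equation}
\end{prop}

\begin{proof}
Let $(\xi_0,\xi_1,\xi_2)$ be a positive triple. Since $c_m\leq1$, Proposition~\ref{prop:formula} gives
\[
c_m\bigl(\phi(g\xi_0,x),\phi(g\xi_1,x),\phi(g\xi_2,x)\bigr)=1
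\]
for almost all $(g,x)\in G\times X$. As $D_n$ is countable, for almost all $(g,x)$ this holds for all positive triples of $D_n$ at once.

Fix such a pair $(g,x)$. With respect to the product measure $\bigotimes_{\xi\in D_n}\phi(g\xi,x)$, almost every map $\psi\colon D_n\to S_m$ is positive. By Theorem~\ref{thm:rational}, $m\geq n$ and almost every $\psi$ is the restriction of a standard embedding. The value of such a map at $\xi$ is determined by its values on the dense set $D_n\setminus\{\xi\}$. By Fubini's theorem, each $\phi(g\xi,x)$ is therefore a Dirac mass. So there is a unique $E(g,x)\in\mathcal E$ with
\[
\phi(g\xi,x)=E(g,x)(g\xi)\qquad\text{for all }\xi\in D_n .
\]
It depends measurably on $(g,x)$, because the restriction $\mathcal E\to S_m^{D_n}$ is a continuous injection and so has a Borel inverse on its image.

Since $\Lambda D_n=D_n$, uniqueness gives $E(g\lambda,x)=E(g,x)$ almost everywhere, for every $\lambda\in\Lambda$. A measurable function on $G$ that is invariant under a dense subgroup is essentially constant. Hence $E(g,x)=E(x)$ almost everywhere, which is the first assertion. Equation~\eqref{eq:E} follows from~\eqref{eq:equiv} and the continuity of $E(x)$.
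\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Ad 1.} Apply Proposition~\ref{prop:slices} to any boundary map. Using a Borel section of $G'\to\mathcal E$, write $E(x)=f(x)\circ\iota$. By~\eqref{eq:E}, the cocycle $\sigma'(\gamma,x)=f(\gamma x)^{-1}\sigma(\gamma,x)f(x)$ satisfies $\sigma'(\gamma,x)\circ\iota=\iota\circ\gamma$. This says that $\sigma'(\gamma,x)\in H$ and $\pr\sigma'(\gamma,x)=\gamma$.

\emph{Ad 2.} The group $H$ is connected and algebraic, so by (1) we may conjugate $L$ into $H$. Let $\sigma_L$ be a cocycle with values in $L$ that is cohomologous to $\sigma$. It is maximal by Remark~\ref{rem:invariance}, and it has a boundary map with values in $\Prob(\iota S_n)$. For this boundary map, Proposition~\ref{prop:slices} gives $E(x)=\iota\circ e(x)$ with $e\colon X\to G$ measurable and
\begin{equation}\label{eq:e}
e(\gamma x)\,\gamma=\pr\bigl(\sigma_L(\gamma,x)\bigr)\,e(x).
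\end{equation}

The subgroup $L_1=\pr(L)$ is closed and connected. By~\eqref{eq:e}, the map $x\mapsto e(x)^{-1}L_1$ is $\Gamma$-equivariant, so it pushes $\mu_X$ to a $\Gamma$-invariant probability measure on $G/L_1$. Averaging over $G/\Gamma$ gives a $G$-invariant one. By Borel's density theorem~\cite[Theorem 3.2.5]{Zim}, a closed subgroup of $G$ with this property is Zariski dense. The Lie algebra of $L_1$ is thus a non-zero ideal, and $L_1=G$.

So the Lie algebra $\mathfrak l\subseteq\mathfrak m\oplus\mathfrak z$ of $L$ surjects onto $\mathfrak m=\mathfrak{su}(n,1)$. By Levi's theorem it contains the graph of a homomorphism $\mathfrak m\to\mathfrak z$. This homomorphism is zero, because $\mathfrak m$ is simple and non-compact while $Z$ is compact. Hence $M\leq L$, and $L=M\cdot K$ with $K=L\cap Z$.

\emph{Ad 3.} Lift $e$ to a measurable map $\tilde e\colon X\to M$. The cocycle $\tilde e(\gamma x)^{-1}\sigma_L(\gamma,x)\tilde e(x)$ takes values in $M\cdot K$, and by~\eqref{eq:e} its image under $\pr$ is $\gamma$.
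\end{proof}

\section{Concluding remarks}\label{sec:remarks}

In Zimmer's convention~\cite[Section 9.2]{Zim}, the twisted cocycle in the definition of the algebraic hull is only required to take values in $\mathbf L(\R)$. The proof of (2) and (3) then applies with $\mathbf L(\R)$ in place of $L$. The group $L_1$ has finitely many components, which is enough to see that its Lie algebra is non-zero.

The case $i(\sigma)=-1$ reduces to Theorem~\ref{thm:main} by composing $\sigma$ with complex conjugation, which changes the sign of $c_m$.

Finally, the positive triples of $S_n$ form a single $G$-orbit, and the proof of Proposition~\ref{prop:slices} uses the lattice only to obtain its first displayed equation and the equivariance~\eqref{eq:E}. The same proof therefore shows that, for $n\geq2$, a measurable map $S_n\to S_m$ sending almost every positive triple to a positive triple agrees almost everywhere with a standard embedding. This is the measurable Cartan theorem of Burger and Iozzi~\cite[Theorem 5.1]{BI05}, without the hypothesis that generic triples have generic images.

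\end{document}
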